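\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\intO}{\int_\Omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\wn}{\widetilde n}
\newcommand{\Wi}{{W^{1,\infty}}}

\title{\bf Optimal range and rate for the parabolic-elliptic simplification of a chemotaxis system with indirect signalling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemotaxis system
\[
\partial_t n=\Delta n-\nabla\cdot(n\nabla c),\qquad
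\eps\partial_t c=\Delta c-c+w,\qquad
\eps\partial_t w=\tau\Delta w-w+n
\]
with no-flux conditions in a smooth bounded domain of $\mathbb R^N$. As $\eps\to0$, the density converges uniformly, at the optimal rate $\eps$, on every compact subinterval of the lifespan of the parabolic-elliptic limit. This needs no condition on the dimension, the mass, the symmetry or the preparation of the data. For $N=4$, the simplification holds on all bounded time intervals for all data of mass $M$ if and only if $M\le32\pi^2\tau$. For radial data the exact condition is $M\le64\pi^2\tau$. In both ranges, the critical masses included, the fully parabolic system is globally solvable for every $\eps>0$. The error bound is uniform in time if the limit solution tends to a linearly stable state, and it can fail to be so otherwise. We also obtain the indirect-direct simplification $(\eps,\tau)\to(0,0)$ in every dimension, at the rate $\eps+\tau$.
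\end{abstract}

\tableofcontents

\section{Introduction}

Chemotaxis models describe a population that moves along the gradient of a chemical cue. Under indirect signalling, the population produces an intermediate substance, which in turn generates the cue. Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. For $\eps,\tau>0$ we study
\begin{equation}\label{PP}
\left\{\begin{array}{ll}
\partial_t n=\Delta n-\nabla\cdot(n\nabla c)&\text{in }\Omega\times(0,\infty),\\
\eps\partial_t c=\Delta c-c+w&\text{in }\Omega\times(0,\infty),\\
\eps\partial_t w=\tau\Delta w-w+n&\text{in }\Omega\times(0,\infty),\\
\partial_\nu n=\partial_\nu c=\partial_\nu w=0&\text{on }\Gamma\times(0,\infty),\\
(n,c,w)|_{t=0}=(n_0,c_0,w_0)&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $n$ is the population density, $c$ the cue and $w$ the intermediate substance. When the chemicals relax quickly, $\eps$ is small and one expects \eqref{PP} to be close to
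\begin{equation}\label{PE}
\partial_t n=\Delta n-\nabla\cdot(n\nabla c),\qquad
\Delta c-c+w=0,\qquad \tau\Delta w-w+n=0,\qquad n|_{t=0}=n_0,
\end{equation}
again with no-flux conditions. Following Bui, Huynh, Tang and Tran \cite{BHTT}, we call the limit $\eps\to0$ with fixed $\tau$ the \emph{parabolic-elliptic simplification} (PES), and the limit $(\eps,\tau)\to(0,0)$ the \emph{indirect-direct simplification} (IDS). For $\tau=0$, \eqref{PE} is the parabolic-elliptic Keller-Segel system. Our aim is to determine the exact range of validity of the PES and its exact accuracy.

\subsection{State of the art}

For the Keller-Segel system in the whole space, the PES has been justified in scaling-critical spaces, see Biler and Brandolese \cite{BB} and Kurokiba and Ogawa \cite{KO}. De Andrade and Planas \cite{AP} recently obtained rates and the profile of the initial layer for small data, allowing fractional diffusion. For chemotaxis systems in bounded domains, convergence was derived from $\eps$-independent estimates in \cite{Miz,WWX}, and rates that depend on the initial layer were found in \cite{RTY}.

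System \eqref{PP} with $\eps=\tau=1$ was analysed by Fujie and Senba \cite{FS17}. Its solutions are bounded if $N\le3$. For $N=4$ they are bounded if the mass is below $64\pi^2$, provided that the solution is radial or the no-flux conditions for the signals are replaced by Dirichlet conditions. The Cauchy problem in $\mathbb R^4$ is treated in \cite{HL}. Above $64\pi^2$, unbounded solutions under the mixed boundary conditions were found in \cite{FS19}. Mao, Liu and Li proved radial finite-time blow-up, first for a simplified model \cite{MLL25} and then for the fully parabolic system \cite{MLL26}. For \eqref{PE}, Wang \cite{Wang} computed the interior logarithmic singularity of the interaction kernel, proposed the threshold $64\pi^2\tau$, and left the sharp threshold theorem as an open problem. Global existence at exactly the critical mass for the fully parabolic Keller-Segel system in $\mathbb R^2$ is due to Hosono \cite{Hos}, who notes that the Neumann counterpart was not known.

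The closest work is \cite{BHTT}. Its Theorem 1.1 establishes the PES for \eqref{PP} on bounded time intervals if $N\le3$, or if $N=4$, $\Omega$ is a ball and the mass is below $64\pi^2\tau$. The four-dimensional proof uses an Adams inequality for radial functions, and so applies to radial data. Its Theorem 1.2 bounds the error of the density in $L^\infty((0,T);L^2(\Omega))$ by $C(\eps+\sqrt\eps\,\mathrm{dist})$, where $\mathrm{dist}$ measures how far the data are from solving the elliptic equations in \eqref{PE}. The IDS is proved there for $N=1$, and for $N=2$ with mass below $4\pi$.

To our knowledge, no earlier result on this PES covers higher dimensions, non-radial four-dimensional solutions, or critical and larger masses. Nor was it known whether the loss of $\sqrt\eps$ for general data is real. We settle these points.

\subsection{Main results, challenges and key ideas}

{\bf Notations}: We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\Omega_T=\Omega\times(0,T)$. With Neumann conditions, let
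\[
A=I-\Delta,\qquad A_\tau=I-\tau\Delta,\qquad K_\tau=A^{-1}A_\tau^{-1}.
\]
Constants $C$ may depend on $\Omega$ and on the data, but never on $\eps$. Dependence on $T$ is shown by a subscript. The data are as in \cite{BHTT}.

\begin{assumption}\label{Ass}
The functions $n_0\in C^1(\overline\Omega)$ and $c_0,w_0\in C^2(\overline\Omega)$ are nonnegative, their normal derivatives vanish on $\Gamma$, and $M:=\intO n_0>0$.
\end{assumption}

Let $(n_\eps,c_\eps,w_\eps)$ and $(n,c,w)$ be the classical solutions of \eqref{PP} and \eqref{PE}, with maximal existence times $T_\eps$ and $T_*$. The densities have mass $M$ and are positive for $t>0$. If a maximal existence time is finite, the corresponding density is unbounded (see Section \ref{sec:delay}). The \emph{initial layer} $(c^L,w^L)$ is the solution of the linear problem
\begin{equation}\label{layer}
\partial_sc^L+Ac^L=w^L,\qquad \partial_sw^L+A_\tau w^L=0,\qquad
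(c^L,w^L)(0)=(c_0-K_\tau n_0,\;w_0-A_\tau^{-1}n_0).
\end{equation}
It decays exponentially in $s$.

{\bf The first result} says that the PES is valid as long as the limit problem can be solved.

\begin{theorem}[PES up to the maximal existence time]\label{T:PES}
Let $N\ge1$ and $\tau>0$, let Assumption \ref{Ass} hold, and let $0<T<T_*$.

\smallskip\noindent a) There are $\eps_T,C_T>0$ such that for $\eps\le\eps_T$ we have $T_\eps>T$ and, for all $t\in[0,T]$,
\begin{equation}\label{rate}
\|(n_\eps-n)(t)\|_\infty+\|(c_\eps-c)(t)-c^L(t/\eps)\|_\Wi+\|(w_\eps-w)(t)-w^L(t/\eps)\|_\Wi\le C_T\,\eps.
\end{equation}

\noindent b) Unless $n$ is independent of time, $\liminf_{\eps\to0}\eps^{-1}\|n_\eps-n\|_{L^\infty(\Omega_T)}>0$.

\smallskip\noindent c) If $T_*<\infty$, then $\sup_{t<\min\{T_*,T_\eps\}}\|n_\eps(t)\|_\infty\to\infty$ as $\eps\to0$.
\end{theorem}

The main difficulty is therefore to decide when $T_*=\infty$. {\bf The second result} does this in the critical dimension.

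\begin{theorem}[Exact mass thresholds]\label{T:mass}
Let $\tau>0$ and let Assumption \ref{Ass} hold.

\smallskip\noindent a) Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $N\le3$;
\item[(ii)] $N=4$ and $M\le32\pi^2\tau$;
\item[(iii)] $N=4$, $\Omega$ is a ball, the data are radial and $M\le64\pi^2\tau$.
\end{itemize}
Then $T_*=\infty$, $T_\eps=\infty$ for every $\eps>0$, and
\[
\sup_{\eps>0}\|n_\eps\|_{L^\infty(\Omega_T)}\le C_T\qquad\text{for all }T<\infty.
\]
The constant does not depend on $T$ if $N\le3$ or if the inequality for $M$ is strict.

\smallskip\noindent b) Let $N=4$. Suppose that $x_0\in\Gamma$ and $M>32\pi^2\tau$, or that $x_0\in\Omega$ and $M>64\pi^2\tau$. There are $\eta,C>0$, depending only on $\Omega,\tau,x_0,M$, such that
\[
I_0:=\intO|x-x_0|^2n_0\le\eta\qquad\text{implies}\qquad T_*\le CI_0.
\]
\end{theorem}

Data as in b) exist for each such $M$, and they can be taken radial if $x_0$ is the centre of a ball. The two theorems thus give the following.

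\begin{corollary}[Range of validity in the critical dimension]
Let $\Omega\subset\mathbb R^4$ be any smooth bounded domain. The PES \eqref{rate} holds for all $T<\infty$ and all data of mass $M$ if and only if $M\le32\pi^2\tau$. For radial data in a ball, it does so if and only if $M\le64\pi^2\tau$.
\end{corollary}

\begin{remark}\hfill
\begin{itemize}
\item These results contain \cite[Theorem 1.1]{BHTT}. The layer is $O(\sqrt\eps)$ in $L^2((0,T);H^1(\Omega))$, and the other uniform bounds stated there follow from the bound on $n_\eps$ by the arguments of \cite[Section 2.2]{BHTT}.
\item Radial symmetry cannot be dropped from that theorem: in a ball, its conclusion fails for some non-radial data of each mass $M\in(32\pi^2\tau,64\pi^2\tau)$. Likewise, the threshold proposed in \cite{Wang} is correct for radial solutions, but must be halved for the general Neumann problem.
\item Part b) concerns \eqref{PE}. We do not claim finite-time blow-up of \eqref{PP} for a fixed $\eps>0$. We also do not decide whether solutions of critical mass stay bounded as $t\to\infty$.
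\end{itemize}
\end{remark}

We next ask whether $T=\infty$ is allowed in \eqref{rate}. Call a steady state of \eqref{PE} \emph{linearly stable} if the linearised semigroup decays exponentially on $\{u\in C(\overline\Omega):\intO u=0\}$. Let $0<\mu_1\le\mu_2\le\dots$ be the nonzero Neumann eigenvalues of $-\Delta$, and put $m_j=(1+\mu_j)(1+\tau\mu_j)$.

\begin{theorem}[PES on the whole time axis]\label{T:long}
Let $N\ge1$ and $\tau>0$, and let Assumption \ref{Ass} hold.

\smallskip\noindent a) If $T_*=\infty$ and $n(t)$ converges uniformly to a linearly stable steady state, then for small $\eps$ we have $T_\eps=\infty$ and $\sup_{t\ge0}\|(n_\eps-n)(t)\|_\infty\le C\eps$.

\smallskip\noindent b) Let $m>m_1$ differ from all $m_j$, and let $\phi$ be an eigenfunction for $\mu_1$ with $0<\|\phi\|_\infty\le m$. For the data $(m,m+\phi,m)$ we have $n\equiv m$, but
\[
\liminf_{\eps\to0}\ \sup_{t<T_\eps}\|n_\eps(t)-m\|_\infty>0.
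\]
In a small ball of $\mathbb R^4$, this occurs for some $M<32\pi^2\tau$.
\end{theorem}

Finally, the estimate behind Theorem \ref{T:PES} is uniform in $\tau$, and so it also yields the IDS.

\begin{theorem}[IDS up to the maximal existence time]\label{T:IDS}
Let $N\ge1$ and let Assumption \ref{Ass} hold. Let $(n,c)$ solve \eqref{PE} with $\tau=0$, and let $T<T_*$. If $\eps+\tau$ is small enough, then $T_\eps>T$ and, for $0<t\le T$,
\begin{gather*}
\|(n_\eps-n)(t)\|_\infty\le C_T(\eps+\tau),\\
\|(c_\eps-c)(t)-c^L(t/\eps)\|_\Wi+\|(w_\eps-n)(t)-w^L(t/\eps)\|_\infty\le C_T(\eps+\tau)\,t^{-1/2},
\end{gather*}
where $C_T$ is independent of $\eps$ and $\tau$.
\end{theorem}

We now describe the key ideas. We write both signals as delayed averages of the density, a two-step version of the rescaled Duhamel formula used in \cite{BB}. The initial layer then acts on the density equation as a source of size $O(1)$ during a time $O(\eps)$, which explains the rate $\eps$.

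For $N=4$ we combine the Lyapunov functional of \cite{FS17,BHTT} with a reflection formula for the kernel of $K_\tau$. The Adams inequality is replaced by an elementary local substitute for the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL}. At the critical mass, the only remaining danger is that the \emph{whole} mass concentrates at one point. We exclude this by a lower bound for $\intO\log(1+n/\delta)$. A logarithmic functional was used to prove persistence of mass in \cite{TW}.

Blow-up is obtained by the second moment method of Nagai \cite{Nag} and Senba and Suzuki \cite{SS}. The new obstacle is to control the interaction term for a fourth-order operator near a curved boundary. We do so through a Rellich identity whose leading term involves only a trace-free matrix.

{\bf Organisation}: Theorems \ref{T:PES}, \ref{T:mass}, \ref{T:long} and \ref{T:IDS} are proved in Sections \ref{sec:PES}, \ref{sec:mass}, \ref{sec:long} and \ref{sec:IDS}, respectively. Appendix \ref{sec:app} collects the linear estimates.

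\section{Parabolic-elliptic simplification and its accuracy}\label{sec:PES}

In this section, up to the end of the proof of Lemma \ref{L:stab}, constants are independent of $\tau$ unless they are written $C_\tau$. They depend on the data only through an upper bound for
\[
D=\|n_0\|_\Wi+\|c_0\|_\Wi+\|\Delta c_0\|_\infty+\|w_0\|_\Wi .
\]

\subsection{The signals as delayed averages}\label{sec:delay}

For $s,\sigma>0$ put $\theta=s+\tau\sigma$ and $d\omega=e^{-s-\sigma}ds\,d\sigma$. If $u$ is bounded on $\Omega\times(-\infty,t]$, define
\[
\cW[u](t)=\int_0^\infty e^{-\sigma}e^{\tau\sigma\Delta}u(t-\eps\sigma)\,d\sigma,\qquad
\cK[u](t)=\iint e^{\theta\Delta}u\big(t-\eps(s+\sigma)\big)\,d\omega.
\]
For $\eps=0$ these are $A_\tau^{-1}u(t)$ and $K_\tau u(t)$. Since $\theta\ge s$, the integral $\iint(1+s+\sigma)\theta^{-1/2}d\omega$ is bounded uniformly in $\tau\ge0$. For $\tau>0$, the image of $\omega$ under $\theta$ has the density
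\begin{equation}\label{weight}
\int_0^{\theta/\tau}e^{-(\theta-\tau\sigma)-\sigma}d\sigma\le\frac\theta\tau\,e^{-\theta/\max\{1,\tau\}}.
\end{equation}
In particular $\iint\theta^{-a}d\omega<\infty$ for $0\le a<2$. From now on all densities are extended by $n_0$ to $t<0$.

\begin{lemma}\label{L:delay}
We have
\begin{equation}\label{delay}
c_\eps(t)=\cK[n_\eps](t)+c^L(t/\eps),\qquad w_\eps(t)=\cW[n_\eps](t)+w^L(t/\eps),
\end{equation}
and
\begin{gather}
\|w^L(s)\|_\Wi+\|c^L(s)\|_\Wi+\|\Delta c^L(s)\|_\infty\le Ce^{-s/2},\label{layerbd}\\
\|\cK[u](t)\|_\Wi+\|\cW[u](t)\|_\infty\le C\sup_{r\le t}\|u(r)\|_\infty,\label{Kbd}\\
\|\Delta\cK[u](t)\|_\infty+\|\cW[u](t)\|_\Wi\le C_\tau\sup_{r\le t}\|u(r)\|_\infty\qquad(\tau>0).\label{Kbd2}
\end{gather}
\end{lemma}

\begin{proof}
By Duhamel's formula, $\cW=\cW[u]$ and $\cK=\cK[u]$ solve $\eps\partial_t\cW+A_\tau\cW=u$ and $\eps\partial_t\cK+A\cK=\cW$. For $u=n_\eps$, their values at $t=0$ are $A_\tau^{-1}n_0$ and $K_\tau n_0$. Together with \eqref{layer}, this gives \eqref{delay}.

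By \eqref{H1}, $A^{-1}$ and $A_\tau^{-1}$ are bounded on $W^{1,\infty}(\Omega)$, uniformly in $\tau$, and $\|w^L(s)\|_\Wi\le Ce^{-s}$. The functions $\Delta c_0$ and $\Delta K_\tau n_0=K_\tau n_0-A_\tau^{-1}n_0$ are bounded. Hence \eqref{layerbd} follows by applying \eqref{H1} and \eqref{H4} to
\[
c^L(s)=e^{-sA}c^L(0)+\int_0^se^{-(s-\sigma)A}w^L(\sigma)\,d\sigma.
\]
Finally, \eqref{Kbd} and \eqref{Kbd2} follow from \eqref{H1}, \eqref{H2}, \eqref{H4} and the integrability properties of $\theta$.
\end{proof}

Thus \eqref{PP} reduces to the scalar equation
\begin{equation}\label{mild}
n_\eps(t)=e^{t\Delta}n_0-\int_0^te^{(t-r)\Delta}\nabla\cdot(n_\eps\nabla c_\eps)(r)\,dr,
\end{equation}
with $c_\eps$ given by \eqref{delay}. Problem \eqref{PE} is the case $\eps=0$, with the layer omitted. By \eqref{Kbd} and \eqref{H3}, the contraction principle applies in $C(\overline\Omega\times[0,T])$ for small $T$. Parabolic regularity and the maximum principle then give the standard local theory recalled in the introduction, see also \cite[Section 4]{FS17}.

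\subsection{Regularity of the limit}

In this subsection and the next, $C_T$ may also depend on $\|n\|_{L^\infty(\Omega_T)}$.

\begin{lemma}\label{L:reg}
Let $n$ solve \eqref{PE} with $\tau\ge0$, and let $T<T_*$. For $0<t\le T$ and $h,\rho>0$,
\begin{gather}
\|n(t)\|_\Wi+t^{1/2}\big(\|\partial_tn(t)\|_\infty+\|\Delta n(t)\|_\infty\big)\le C_T,\label{reg1}\\
\|n(t)-n(t-h)\|_\infty\le C_T\,h\,t^{-1/2},\label{reg2}\\
\|\nabla^je^{\rho\Delta}(n(t)-n(t-h))\|_\infty\le C_T\,h\,(1+\rho^{-(1+j)/2}),\qquad j=0,1.\label{reg3}
\end{gather}
\end{lemma}

\begin{proof}
The linear equation $\partial_tu=\Delta u-\nabla c\cdot\nabla u-u\Delta c$ has bounded coefficients, by \eqref{Kbd} and $\Delta c=c-w$. By \eqref{H1} and \eqref{H2}, its Picard iteration with datum $n_0$ converges in $L^\infty((0,T);W^{1,\infty}(\Omega))$. The limit is $n$, by uniqueness. Hence the flux $\nabla n-n\nabla c$ is bounded. Since $n(t)-n(t-h)$ is the divergence of the time integral of this flux, \eqref{reg3} follows from \eqref{H3}.

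Next put $v(t)=n(t+h)-n(t)$. By Duhamel's formula, \eqref{reg3} and \eqref{Kbd},
\[
\|v(t)\|_\infty\le C_Th\,t^{-1/2}+C_T\int_0^t(t-r)^{-1/2}\|v(r)\|_\infty\,dr.
\]
The Gr\"onwall inequality \eqref{Gr} gives $\|v(t)\|_\infty\le C_Th\,t^{-1/2}$. Letting $h\to0$ bounds $\partial_tn$, and then $\Delta n$ through the equation. Integration in time gives \eqref{reg2}, because $\sqrt t-\sqrt{(t-h)_+}\le h/\sqrt t$.
\end{proof}

\subsection{Passage to the limit and the convergence rate}

\begin{lemma}\label{L:stab}
Let $(n,c,w)$ solve \eqref{PE} with the parameter $\tau_0\ge0$, and let $T<T_*$. Let $(n_\eps,c_\eps,w_\eps)$ solve \eqref{PP} with the parameter $\tau$, and put $\kappa=\eps+|\tau-\tau_0|$. There are $\kappa_T,C_T>0$, depending only on $\Omega$, $T$, $D$ and $\|n\|_{L^\infty(\Omega_T)}$, such that $\kappa\le\kappa_T$ implies $T_\eps>T$ and
\[
\|n_\eps-n\|_{L^\infty(\Omega_T)}\le C_T\kappa,\qquad
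\|(c_\eps-c)(t)-c^L(t/\eps)\|_\Wi\le C_T\kappa\,t^{-1/2}\quad(0<t\le T).
\]
\end{lemma}

\begin{proof}
Put $\wn=n_\eps-n$ and $E(t)=\sup_{r\le t}\|\wn(r)\|_\infty$. We work on the largest subinterval $[0,t_1)$ of $[0,\min\{T,T_\eps\})$ on which $E\le1$. There $\|\nabla c_\eps\|_\infty\le C_T$ by Lemma \ref{L:delay}. By \eqref{delay},
\begin{equation}\label{split}
\Theta:=c_\eps-c-c^L(t/\eps)=\cK[\wn]+(\cK[n]-K_\tau n)+(K_\tau-K_{\tau_0})n.
\end{equation}
In $W^{1,\infty}(\Omega)$, the first term is at most $CE(t)$. By \eqref{reg2} and \eqref{H2}, the second is at most
\[
C_T\,\eps\,t^{-1/2}\iint(1+\theta^{-1/2})(s+\sigma)\,d\omega\le C_T\,\eps\,t^{-1/2}.
\]
The third equals $(\tau-\tau_0)(A^{-1}-I)A_\tau^{-1}A_{\tau_0}^{-1}n$, so it is at most $C_T|\tau-\tau_0|$ by \eqref{reg1}. Therefore
\begin{equation}\label{Theta}
\|\Theta(t)\|_\Wi\le C_T\big(E(t)+\kappa\,t^{-1/2}\big).
\end{equation}

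With $c^L$ evaluated at $t/\eps$, we split the difference of the fluxes as
\[
n_\eps\nabla c_\eps-n\nabla c=\big[\wn\nabla c_\eps+n\nabla\Theta+(n-n_0)\nabla c^L\big]+n_0\nabla c^L.
\]
By \eqref{reg2} with $h=t$ and \eqref{layerbd},
\[
\|(n-n_0)\nabla c^L\|_\infty\le C_T\,t^{1/2}e^{-t/(2\eps)}\le C_T\,\eps\,t^{-1/2}.
\]
So the bracket is bounded by $C_T(E(t)+\kappa t^{-1/2})$, and we estimate its contribution to \eqref{mild} by \eqref{H3}. For the last term we take the divergence first. We have $\partial_\nu c^L=0$ and $\|\nabla\cdot(n_0\nabla c^L)\|_\infty\le Ce^{-t/(2\eps)}$, so its contribution is at most $C\eps$ by \eqref{H1}. Since $\int_0^t(t-r)^{-1/2}r^{-1/2}dr=\pi$, we arrive at
\[
\|\wn(t)\|_\infty\le C_T\kappa+C_T\int_0^t(t-r)^{-1/2}E(r)\,dr.
\]
The right-hand side is nondecreasing in $t$, so it also bounds $E(t)$. By \eqref{Gr}, $E\le C_T\kappa$ on $[0,t_1)$. If $C_T\kappa\le1/2$, continuity and the blow-up criterion give $t_1=T<T_\eps$. The bound for $\Theta$ now follows from \eqref{Theta}.
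\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PES}]
a) Lemma \ref{L:stab} with $\tau_0=\tau>0$ bounds $\wn$. By \eqref{Kbd} and \eqref{Kbd2}, $\cK[\wn]$ and $\cW[\wn]$ are $O(\eps)$ in $W^{1,\infty}(\Omega)$. By \eqref{reg3},
\begin{align*}
\|\cK[n]-K_\tau n\|_\Wi&\le C_T\,\eps\iint(s+\sigma)(1+\theta^{-1})\,d\omega\le C_T\,\eps,\\
\|\cW[n]-A_\tau^{-1}n\|_\Wi&\le C_T\,\eps\int_0^\infty\sigma\big(1+(\tau\sigma)^{-1}\big)e^{-\sigma}d\sigma\le C_T\,\eps.
\end{align*}
With \eqref{delay}, this proves \eqref{rate}.

b) Suppose that $\|\wn\|_{L^\infty(\Omega_T)}=o(\eps)$ along a sequence $\eps\to0$. By \eqref{split}, \eqref{reg2} and dominated convergence, for each $t\in(0,T)$,
\[
\eps^{-1}(c_\eps-c)(t)\to-L\partial_tn(t)\quad\text{in }W^{1,\infty}(\Omega),\qquad L:=\iint(s+\sigma)e^{\theta\Delta}d\omega.
\]
These quotients are bounded on compact subintervals of $(0,T)$. Take $\xi=\chi(t)\psi(x)$ with $\chi\in C_c^\infty(0,T)$ and $\psi$ a Neumann eigenfunction. The two density equations give
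\[
\iint_{\Omega_T}\wn\,(\partial_t\xi+\Delta\xi+\nabla c_\eps\cdot\nabla\xi)+\iint_{\Omega_T}n\nabla(c_\eps-c)\cdot\nabla\xi=0.
\]
Dividing by $\eps$ and passing to the limit, we find $\intO n\nabla L\partial_tn\cdot\nabla\psi=0$ for each $t\in(0,T)$. By density, this holds for all $\psi\in H^1(\Omega)$. Since $n>0$, the function $L\partial_tn$ is constant in space. The operator $L$ multiplies each Neumann eigenfunction by a positive number, so $\partial_tn$ is constant in space too. By conservation of mass it vanishes, and $n$ is stationary.

c) By a), the lower limit of the supremum is at least $\|n\|_{L^\infty(\Omega_T)}$ for every $T<T_*$. This tends to infinity as $T\to T_*$.
\end{proof}

\section{The mass thresholds}\label{sec:mass}

From now on $\tau>0$ is fixed. In Subsections \ref{sec:sup} and \ref{sec:bal}, $(n,c,w)$ denotes either the solution of \eqref{PP} for some $\eps>0$, or that of \eqref{PE}, which we count as $\eps=0$. Times are taken within its existence interval.

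\subsection{Uniform boundedness in sup-norms}\label{sec:sup}

\begin{lemma}\label{L:sup}
If $N\le3$, then $\|n\|_{L^\infty(\Omega_T)}\le C$. If $N=4$ and $\sup_{t\le T}\intO n\log^+n\le H$, then $\|n\|_{L^\infty(\Omega_T)}\le C_H$. The constants do not depend on $\eps\ge0$ or $T$.
\end{lemma}

\begin{proof}
Let $\Lambda=\|n\|_{L^\infty(\Omega_T)}$ and $G=\|\nabla c\|_{L^\infty(\Omega_T)}$. For $h\in(0,1]$, Duhamel's formula on $[(t-h)_+,t]$ and \eqref{H1}--\eqref{H3} give
\[
\Lambda\le\|n_0\|_\infty+Ch^{-N/2}M+C_1h^{1/2}G\Lambda,
\]
where we may take $C_1\ge1$. Choosing $h^{-1/2}=2C_1(1+G)$, we obtain
\begin{equation}\label{LG}
\Lambda\le C(1+G)^N.
\end{equation}
If $N\le3$, then $\|\nabla e^{\theta\Delta}n\|_\infty\le C(1+\theta^{-7/4})\|n\|_{6/5}$ and $\|n\|_{6/5}\le M^{5/6}\Lambda^{1/6}$. By \eqref{delay} and \eqref{weight}, $G\le C(1+\Lambda^{1/6})$. Then \eqref{LG} gives $\Lambda\le C(1+\Lambda^{1/2})$, as required.

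Let $N=4$. Take $\ell\ge e$ with $\eta:=H/\log\ell\le1$, and split $n=\min\{n,\ell\}+(n-\ell)_+$. The second part has $L^1$-norm at most $\eta$ at all times. We estimate it by \eqref{H2}, with $p=\infty$ where $\theta<\rho^2$ and with $p=1$ where $\theta\ge\rho^2$. By \eqref{weight}, for $0<\rho\le1$,
\[
G\le C\ell+C\Lambda\int_0^{\rho^2}\theta^{1/2}d\theta+C\eta\Big(1+\int_{\rho^2}^\infty\theta^{-3/2}d\theta\Big)\le C\big(\ell+\Lambda\rho^3+\eta\rho^{-1}\big).
\]
With $\rho^4=\eta/(1+\Lambda)$, \eqref{LG} becomes $\Lambda\le C\ell^4+C\eta^3(1+\Lambda)$. It remains to choose $\ell$ so large that $C\eta^3\le1/2$.
\end{proof}

\subsection{The Green functions in dimension four}

In the rest of this section $N=4$ and
\[
\gamma=\frac1{8\pi^2\tau},\qquad\text{so that}\qquad\frac8\gamma=64\pi^2\tau.
\]
Let $d(y)=\operatorname{dist}(y,\Gamma)$, and fix $d_0\in(0,1)$ smaller than the width of a tubular neighbourhood of $\Gamma$. If $y\in\Omega$ and $d(y)<d_0$, let $\bar y$ be the nearest boundary point, $y^*=2\bar y-y$ and $P(y)=\{y,y^*\}$. Otherwise let $P(y)=\{y\}$. For $x\in\overline\Omega$,
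\begin{equation}\label{refl}
|x-y^*|\ge d(y),\qquad\text{and hence}\qquad|x-y|\le3|x-y^*|.
\end{equation}
For $y\in\overline\Omega$ put $w^y=A_\tau^{-1}\delta_y$ and $c^y=A^{-1}w^y$, so that $K(x,y)=c^y(x)$ is the kernel of $K_\tau$. The map $y\mapsto\delta_y\in W^{1,5}(\Omega)^*$ is continuous. By \eqref{iso}, $W^{2,p}$ regularity and the Sobolev embedding, the following maps are therefore continuous on $\overline\Omega$:
\begin{equation}\label{cont}
y\mapsto w^y\in W^{1,5/4}(\Omega)\subset L^{20/11}(\Omega),\qquad
y\mapsto c^y\in W^{2,20/11}(\Omega)\subset W^{1,10/3}(\Omega).
\end{equation}

\begin{lemma}\label{L:green}
For $y\in\Omega$ we have $w^y=U^y+R^y$ and $c^y=V^y+Z^y$, where
\[
U^y(x)=\sum_{a\in P(y)}\frac{2\gamma}{|x-a|^2},\qquad V^y(x)=\gamma\sum_{a\in P(y)}\log\frac1{|x-a|},
\]
and $\|R^y\|_{W^{1,3/2}}+\|Z^y\|_{W^{1,6}}\le C$ uniformly in $y$.
\end{lemma}

\begin{proof}
In $\Omega$ we have $-\tau\Delta U^y=\delta_y$ and $-\Delta V^y=U^y$. We claim that for $x\in\Gamma$ and $\rho=|x-y|$,
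\begin{equation}\label{bdry}
|\partial_\nu U^y(x)|\le C\rho^{-2},\qquad|\partial_\nu V^y(x)|\le C.
\end{equation}
This is clear if $d(y)\ge d_0$. Otherwise $d(y)\le\rho$, $|x-\bar y|\le2\rho$ and $\rho/3\le|x-y^*|\le3\rho$. As $\Gamma$ is smooth,
\begin{align*}
\nu(x)\cdot(x-y)+\nu(x)\cdot(x-y^*)&=2\nu(x)\cdot(x-\bar y)=O(\rho^2),\\
|x-y|^2-|x-y^*|^2&=4d(y)\,\nu(\bar y)\cdot(x-\bar y)=O(\rho^3).
\end{align*}
Hence $\sum_{a\in P(y)}\nu(x)\cdot(x-a)|x-a|^{-k}=O(\rho^{2-k})$ for $k=2,4$, which is \eqref{bdry}.

The remainders solve
\[
R^y-\tau\Delta R^y=-U^y,\quad\partial_\nu R^y=-\partial_\nu U^y,\qquad
Z^y-\Delta Z^y=R^y-V^y,\quad\partial_\nu Z^y=-\partial_\nu V^y.
\]
The data of the first problem are bounded in $L^{12/11}(\Omega)\times L^{9/8}(\Gamma)$, and so in $W^{1,3}(\Omega)^*$. By \eqref{iso}, $R^y$ is bounded in $W^{1,3/2}(\Omega)\subset L^{12/5}(\Omega)$. The data of the second problem are then bounded in $L^{12/5}(\Omega)\times L^\infty(\Gamma)$, and so in $W^{1,6/5}(\Omega)^*$. Using \eqref{iso} again completes the proof.
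\end{proof}

\subsection{Balancing the Lyapunov functional up to the critical mass}\label{sec:bal}

In any dimension, consider
\[
\cE=\intO\Big(n\log n-nc+\tfrac12(Ac)(A_\tau c)+\tfrac12|w-Ac|^2\Big),\qquad
F[n]=\intO\Big(n\log n-\tfrac12nK_\tau n\Big).
\]
By \cite{FS17} and \cite[Lemma 2.2]{BHTT},
\begin{equation}\label{Lyap}
\frac{d\cE}{dt}=-\intO n|\nabla(\log n-c)|^2-\eps\intO\big(2|\partial_tc|^2+(1+\tau)|\nabla\partial_tc|^2\big).
\end{equation}
For $\eps=0$ we have $\cE=F[n]$, and \eqref{Lyap} follows by testing with $\log n-c$. Expansion in eigenfunctions shows that $\intO(nc-\frac12(Ac)(A_\tau c))\le\frac12\intO nK_\tau n$. As $\cE(0)$ is the same for all $\eps>0$,
\begin{equation}\label{Fbd}
F[n(t)]\le\cE(t)\le C\qquad\text{for all }\eps\ge0.
\end{equation}

\begin{lemma}\label{L:ent}
Fix $d_1,r,\eta>0$. Let $\beta(y)=1$ if $d(y)>d_1$, and $\beta(y)=2$ otherwise. If at some time
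\begin{equation}\label{local}
\beta(y)\int_{\Omega\cap B_r(y)}n\le64\pi^2\tau-\eta\qquad\text{for all }y\in\Omega,
\end{equation}
then $\intO n\log^+n\le C_{d_1,r,\eta}$ at that time.
\end{lemma}

\begin{proof}
Lemma \ref{L:green}, \eqref{refl} and $W^{1,6}(\Omega)\subset L^\infty(\Omega)$ give
\[
K(x,y)\le\beta(y)\gamma\log\frac1{|x-y|}+C_{d_1}.
\]
For $0<\alpha<1$, the inequality $ab\le a\log^+a+e^b$ yields
\[
n(y)\log\frac1{|x-y|}\le\frac1{4\alpha}\Big(n(y)\log^+n(y)+|x-y|^{-4\alpha}\Big).
\]
Multiply by $\beta(y)\gamma\,n(x)/2$ and integrate over $|x-y|<r$. In the first term we integrate in $x$ and use \eqref{local}. In the second we integrate in $y$, using $4\alpha<4$. Since $K$ is bounded above where $|x-y|\ge r$, we obtain
\[
\frac12\intO nK_\tau n\le\frac{\gamma}{8\alpha}\Big(\frac8\gamma-\eta\Big)\intO n\log^+n+C_{d_1,r,\alpha}.
\]
For $\alpha$ close to $1$, the coefficient is less than $1$. The claim follows from \eqref{Fbd} and $n\log n\ge n\log^+n-1/e$.
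\end{proof}

The next lemma is what makes the critical mass accessible. It holds for every $M>0$.

\begin{lemma}[No complete concentration]\label{L:noconc}
There are $r,C>0$, independent of $\eps\ge0$, such that
\[
\int_{\Omega\setminus B_r(y)}n(t)\ge e^{-C(1+t)}\qquad\text{for all }y\in\Omega\text{ and all }t.
\]
\end{lemma}

\begin{proof}
By \eqref{H2}, $\|\nabla e^{\theta\Delta}n\|_2\le CM(1+\theta^{-3/2})$. So \eqref{delay} and \eqref{weight} give $\|\nabla c(t)\|_2\le C$ for all $t$ and $\eps$. Hence, for any $\delta>0$,
\begin{equation}\label{log}
\frac d{dt}\intO\log\Big(1+\frac n\delta\Big)
=\intO\frac{|\nabla n|^2}{(n+\delta)^2}-\intO\frac{n}{n+\delta}\,\frac{\nabla n\cdot\nabla c}{n+\delta}
\ge-\frac14\intO|\nabla c|^2\ge-C.
\end{equation}
Choose $a>0$ with $b:=|\{n_0\ge a\}|>0$, and choose $r$ with $|B_r|=b/2$. Given $y$ and $t$, let $\delta=\int_{\Omega\setminus B_r(y)}n(t)\in(0,M]$. We integrate \eqref{log} over $(0,t)$. Using $\log(1+z)\le z$ outside $B_r(y)$ and Jensen's inequality inside, we find
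\[
b\log\frac a\delta-Ct\le\intO\log\Big(1+\frac{n(t)}\delta\Big)\le1+\frac b2\log\Big(1+\frac{2M}{b\delta}\Big)\le\frac b2\log\frac1\delta+C.
\]
Thus $\log(1/\delta)\le C(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mass} a)]
Case (i) follows from Lemma \ref{L:sup} and the blow-up criterion. In the other cases, fix $T<\infty$. By Lemma \ref{L:noconc}, for all small $r$ and all $t\le T$ in the existence interval,
\[
\int_{\Omega\cap B_r(y)}n(t)\le M-e^{-C(1+T)}.
\]
In case (ii) this gives \eqref{local} with $\eta=e^{-C(1+T)}$, for any $d_1$.

In case (iii), the solution is radial by uniqueness. Write $\Omega=B_R(0)$, and take $d_1=R/2$ and $r\le R/4$. For $|y|<R/2$ we have $\beta(y)=1$, and \eqref{local} holds with the same $\eta$. For $|y|\ge R/2$, the ball $B_r(y)$ is one of four disjoint rotated copies, each carrying the same mass. So the left-hand side of \eqref{local} is at most $M/2\le32\pi^2\tau$, and \eqref{local} holds everywhere after decreasing $\eta$ if necessary.

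Lemmas \ref{L:ent} and \ref{L:sup} now bound $n$ up to time $T$, uniformly in $\eps\ge0$. In particular, all solutions are global. If the inequality for $M$ is strict, conservation of mass replaces Lemma \ref{L:noconc}, and $\eta$ is independent of $T$.
\end{proof}

\subsection{Blow-up of the limit system}

Fix $x_0\in\overline\Omega$, and let $\beta_0=2$ if $x_0\in\Gamma$ and $\beta_0=1$ otherwise. Near $x_0$, let $\varphi_0(x)=|\bar x-x_0|^2+d(x)^2$ in the first case and $\varphi_0(x)=|x-x_0|^2$ in the second. Put $\varphi=\chi(\varphi_0)$, where $\chi$ is smooth and nondecreasing, $\chi(s)=s$ for $s\le s_0$, and $\chi$ is constant for $s\ge2s_0$. For small $s_0$, extension by this constant gives $\varphi\in C^\infty(\overline\Omega)$ with
\[
\partial_\nu\varphi=0\text{ on }\Gamma,\qquad\varphi>0\text{ on }\overline\Omega\setminus\{x_0\},\qquad\varphi(x)=|x-x_0|^2+O(|x-x_0|^3).
\]
Set $X=\nabla\varphi$, $h=\Delta\varphi$ and $S=D^2\varphi-\frac h4I$. Then $X\cdot\nu=0$ on $\Gamma$, the matrix $S$ is trace-free, $S(x_0)=0$ and $h(x_0)=8$. A solution of \eqref{PE} satisfies
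\begin{equation}\label{moment}
\frac d{dt}\intO\varphi n=\intO hn+Q[n],\qquad Q[f]:=\intO fX\cdot\nabla K_\tau f.
\end{equation}

\begin{lemma}\label{L:Q}
There is $q\in C(\overline\Omega\times\overline\Omega)$ such that, for all nonnegative $f\in L^\infty(\Omega)$,
\begin{equation}\label{Qrep}
\Big|Q[f]-\intO\intO q(x,y)f(x)f(y)\,dx\,dy\Big|\le C\|f\|_1\intO|S|f.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=A_\tau^{-1}f$ and $c=A^{-1}w$. Since $X\cdot\nu=\partial_\nu w=\partial_\nu c=0$, integration by parts gives the Rellich identity
\[
-\intO\big(\Delta w\,X\cdot\nabla c+\Delta c\,X\cdot\nabla w\big)=\intO(2D^2\varphi-hI)\nabla w\cdot\nabla c=\intO\Big(2S-\frac h2I\Big)\nabla w\cdot\nabla c.
\]
We insert $-\Delta w=(f-w)/\tau$ and $-\Delta c=w-c$, and use
\begin{gather*}
\intO wX\cdot\nabla w=-\frac12\intO hw^2,\qquad\intO cX\cdot\nabla w=-\intO w\,(X\cdot\nabla c+hc),\\
\intO h\nabla w\cdot\nabla c=\intO hw(w-c)-\intO w\nabla h\cdot\nabla c.
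\end{gather*}
The terms $\intO hw^2$ cancel. With $Y=(1-\tau)X+\frac\tau2\nabla h$, we are left with
\begin{equation}\label{Rellich}
Q[f]=2\tau\intO S\nabla w\cdot\nabla c+\intO w\Big(Y\cdot\nabla c-\frac\tau2hc\Big).
\end{equation}
Now substitute $w=\intO w^xf(x)dx$ and $c=\intO c^yf(y)dy$. Lemma \ref{L:green}, \eqref{cont} and H\"older's inequality show that
\begin{equation}\label{cross}
\|\nabla U^x\|_{6/5}\|\nabla Z^y\|_6+\|\nabla R^x\|_{3/2}\|\nabla c^y\|_3\le C.
\end{equation}
With \eqref{refl}, this gives $\intO|\nabla w^x||\nabla c^y|\le C(1+|\log|x-y||)$, so Fubini's theorem applies. Thus $Q[f]=\iint(q+q_1)f(x)f(y)\,dx\,dy$, where
\begin{align*}
q(x,y)&=2\tau\intO\big(S(z)-S(y)\big)\nabla w^x\cdot\nabla c^y\,dz+\intO w^x\Big(Y\cdot\nabla c^y-\frac\tau2hc^y\Big)dz,\\
q_1(x,y)&=2\tau\intO S(y)\nabla w^x\cdot\nabla c^y\,dz.
\end{align*}

The second integral in $q$ is continuous by \eqref{cont}. For the first, note that $|S(z)-S(y)||\nabla V^y(z)|\le C$ by \eqref{refl}. So $y\mapsto(S-S(y))\nabla c^y$ is bounded in $L^6(\Omega)$, by Lemma \ref{L:green} for $y\in\Omega$ and by Fatou's lemma for $y\in\Gamma$. It is continuous in $L^3(\Omega)$ by \eqref{cont}, hence in $L^5(\Omega)$. As $x\mapsto\nabla w^x$ is continuous in $L^{5/4}(\Omega)$, the function $q$ is continuous.

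Finally, by \eqref{cross}, replacing $(w^x,c^y)$ by $(U^x,V^y)$ in $q_1$ costs at most $C|S(y)|$. For $x\ne y$, what remains is a combination of at most four integrals of the type in Lemma \ref{L:CZ}, with the constant matrix $S(y)$. Hence $|q_1(x,y)|\le C|S(y)|$, and \eqref{Qrep} follows.
\end{proof}

\begin{lemma}\label{L:limit}
If $f_k\in L^\infty(\Omega)$ are nonnegative, have mass $M$ and satisfy $\intO\varphi f_k\to0$, then $Q[f_k]\to-\beta_0\gamma M^2$.
\end{lemma}

\begin{proof}
The $f_k$ converge weakly to $M\delta_{x_0}$. Since $S(x_0)=0$, Lemma \ref{L:Q} gives $Q[f_k]\to q(x_0,x_0)M^2$. So it suffices to compute the limit for one family.

Take a nonnegative $g\in C_c^\infty(\mathbb R^4)$ of mass $M$. If $x_0\in\Gamma$, let its support lie in the open half-space $\{\xi\cdot\nu(x_0)<0\}$. For small $\lambda$, $f_\lambda=\lambda^{-4}g((\cdot-x_0)/\lambda)$ is supported in $\Omega$. The contribution of $Z^y$ to $Q[f_\lambda]$ is at most $C\lambda\|f_\lambda\|_{6/5}=O(\lambda^{1/3})$.

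In the contribution of $V^y$ we put $x=x_0+\lambda\xi$ and $y=x_0+\lambda\zeta$, so that $X(x)=2\lambda\xi+O(\lambda^2)$. The point $a=y$ contributes in the limit, by symmetry in $\xi$ and $\zeta$,
\[
-2\gamma\iint\frac{\xi\cdot(\xi-\zeta)}{|\xi-\zeta|^2}g(\xi)g(\zeta)\,d\xi\,d\zeta=-\gamma M^2.
\]
If $x_0\in\Omega$, the point $a=y^*$, when present, contributes $O(\lambda)$. If $x_0\in\Gamma$, then $y^*=x_0+\lambda\zeta^*+O(\lambda^2)$, where $\zeta^*$ is the reflection of $\zeta$ in the hyperplane $\nu(x_0)^\perp$. We have $|\xi-\zeta^*|=|\zeta-\xi^*|$ and
\[
\xi\cdot(\xi-\zeta^*)+\zeta\cdot(\zeta-\xi^*)=|\xi-\zeta^*|^2.
\]
So the same symmetrisation gives a second term $-\gamma M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mass} b)]
The hypothesis on $M$ says that $2\delta:=\beta_0\gamma M^2-8M>0$. By Lemma \ref{L:limit} and $h(x_0)=8$, there is $\eta_1>0$ such that
\[
\intO hf+Q[f]\le-\delta
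\]
for all bounded $f\ge0$ with mass $M$ and $\intO\varphi f\le\eta_1$. Now $\intO\varphi n_0\le CI_0<\eta_1$ if $I_0$ is small. By \eqref{moment}, the moment $\intO\varphi n$ then stays below $\eta_1$ and decreases at a rate of at least $\delta$. As it is nonnegative, $T_*\le CI_0/\delta$.
\end{proof}

\section{Accuracy on the whole time axis}\label{sec:long}

Part a) is proved by restarting the finite-time estimate, a device familiar from long-time error analysis of numerical schemes, see e.g.\ \cite{Lar}.

\begin{proof}[Proof of Theorem \ref{T:long} a)]
Let $n_\infty$ be the steady state, and let $\Sigma(t)$ be the solution map of \eqref{PE} on the continuous functions of mass $M$. By the implicit function theorem applied to \eqref{mild}, $\Sigma(t)$ is $C^1$ near $n_\infty$, uniformly for bounded $t$. Its derivative at $n_\infty$ is the linearised semigroup. Hence there are $T_0,\delta,L_0>0$ such that, on the ball $\mathcal B$ of radius $2\delta$ about $n_\infty$, the maps $\Sigma(t)$ with $t\le T_0$ are $L_0$-Lipschitz and $\Sigma(T_0)$ is $\frac12$-Lipschitz.

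Choose $t_0\ge1$ with $\|n(t)-n_\infty\|_\infty\le\delta$ for $t\ge t_0$. Put $t_j=t_0+jT_0$, $e_j=\|(n_\eps-n)(t_j)\|_\infty$ and $\Lambda=1+\sup_t\|n(t)\|_\infty$.

Suppose that $n_\eps\le\Lambda$ on $[0,t_j]$ and that $e_j\le\delta$. By Lemma \ref{L:delay}, $\|w_\eps\|_\Wi+\|c_\eps\|_\Wi+\|\Delta c_\eps\|_\infty\le C$ on $[0,t_j]$. So $n_\eps$ solves a linear equation with bounded coefficients, as in the proof of Lemma \ref{L:reg}. Applying \eqref{H2} and \eqref{Gr} on $[t_j-1,t_j]$, we get $\|n_\eps(t_j)\|_\Wi\le C$. Thus the quantity $D$ for the data $(n_\eps,c_\eps,w_\eps)(t_j)$ is bounded independently of $j$ and $\eps$. Since $n_\eps(t_j)\in\mathcal B$, Lemma \ref{L:stab} gives
\[
\|n_\eps(t_j+t)-\Sigma(t)n_\eps(t_j)\|_\infty\le C_1\eps\qquad(0\le t\le T_0),
\]
where $C_1$ and the required smallness of $\eps$ do not depend on $j$. Consequently,
\[
e_{j+1}\le\tfrac12e_j+C_1\eps,\qquad\|n_\eps-n\|_\infty\le L_0e_j+C_1\eps\quad\text{on }[t_j,t_{j+1}].
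\]
By Theorem \ref{T:PES}, there is $C_2\ge2C_1$ with $\|n_\eps-n\|_\infty\le C_2\eps$ on $[0,t_0]$. Let $\eps$ be so small that $C_2\eps\le\delta$ and $(L_0C_2+C_1+C_2)\eps\le1$. Induction then gives $e_j\le C_2\eps$ for all $j$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:long} b)]
We show that the initial layer pushes the energy below that of the constant state. Here $w^L=0$ and $c^L(s)=e^{-(1+\mu_1)s}\phi$. By Theorem \ref{T:PES}, $u=n_\eps-m$ is $O(\eps)$ on $[0,1]$. The flux is $m\nabla c^L+m\nabla\cK[u]+u\nabla c_\eps$, and its last two terms are $O(\eps)$. So \eqref{mild} gives, in $L^\infty(\Omega)$,
\[
u(t)=m\mu_1\Big(\int_0^te^{-\mu_1(t-r)}e^{-(1+\mu_1)r/\eps}dr\Big)\phi+O(\eps\sqrt t).
\]
Thus $\eps^{-1}u(\sqrt\eps-\eps s)\to a\phi$ boundedly for each $s\ge0$, where $a=m\mu_1/(1+\mu_1)$. By dominated convergence in \eqref{delay}, using $\|\Delta e^{\theta\Delta}\|_{L^2\to L^2}\le\theta^{-1}$, at the time $t=\sqrt\eps$ we have
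\[
\eps^{-1}(w_\eps-m)\to aA_\tau^{-1}\phi\ \text{ in }L^2(\Omega),\qquad\eps^{-1}(c_\eps-m)\to\frac a{m_1}\phi\ \text{ in }H^2(\Omega).
\]
In particular $\eps^{-1}(w_\eps-Ac_\eps)\to0$ in $L^2(\Omega)$. We expand $\cE$ about the constant state. The linear terms vanish because $\intO u=0$, and
\begin{equation}\label{drop}
\eps^{-2}\big(\cE(\sqrt\eps)-F[m]\big)\to\frac{a^2}2\Big(\frac1m-\frac1{m_1}\Big)\|\phi\|_2^2<0.
\end{equation}

A positive steady density $f$ is characterised by $\log f-K_\tau f$ being constant. Since $m\ne m_j$ for all $j$, the operator $m^{-1}I-K_\tau$ is invertible on the continuous functions of mean zero. By the inverse function theorem, there is $\delta\in(0,m)$ such that $m$ is the only steady density of mass $m|\Omega|$ with $\|f-m\|_\infty\le\delta$.

Fix $\eps$ so small that $\cE(\sqrt\eps)<F[m]$, and suppose that $\|u(t)\|_\infty\le\delta$ for all $t<T_\eps$. Then the solution is global, and by parabolic regularity its orbit for $t\ge1$ is precompact in $C^2(\overline\Omega)^3$. By \eqref{Lyap} and LaSalle's principle, the dissipation vanishes on its $\omega$-limit set. There $\partial_tn=\partial_tc=0$ and $w=Ac$, so this set consists of steady states. Their densities $f$ satisfy $\|f-m\|_\infty\le\delta$ and, by \eqref{Fbd}, $F[f]\le\cE(\sqrt\eps)<F[m]$. This contradicts the choice of $\delta$.

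Finally, let $\Omega=B_R(0)\subset\mathbb R^4$. The test function $x_1$ gives $\mu_1\le6/R^2$. Hence
\[
m_1|\Omega|\le\frac{\pi^2}2(R^2+6)(R^2+6\tau)\to18\pi^2\tau\qquad\text{as }R\to0.
\]
For small $R$ we can therefore choose an admissible $m$ with $m|\Omega|<32\pi^2\tau$.
\end{proof}

\section{From indirect to direct signalling}\label{sec:IDS}

\begin{proof}[Proof of Theorem \ref{T:IDS}]
The existence claim and the estimates for $n_\eps$ and $c_\eps$ are Lemma \ref{L:stab} with $\tau_0=0$. By \eqref{delay},
\[
w_\eps-n-w^L(t/\eps)=\cW[n_\eps-n]+\big(\cW[n]-A_\tau^{-1}n\big)+\tau A_\tau^{-1}\Delta n.
\]
By \eqref{Kbd}, \eqref{reg2} and \eqref{reg1}, the three terms are bounded in $L^\infty(\Omega)$ by $C_T(\eps+\tau)$, $C_T\eps\,t^{-1/2}$ and $C_T\tau\,t^{-1/2}$, respectively. All these constants are independent of $\tau$.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\subsection*{Neumann heat semigroup and elliptic estimates}

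The Neumann heat kernel $p_t(x,y)$ is positive and symmetric, and $\intO p_t(x,y)dy=1$. For $0<t\le1$ it satisfies, see \cite{EI},
\[
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\le Ct^{-N/2}e^{-|x-y|^2/(Ct)}.
\]
We define $e^{t\Delta}\nabla\cdot\Phi=-\intO\nabla_yp_t(\cdot,y)\cdot\Phi(y)dy$, which has its usual meaning when $\Phi\cdot\nu=0$. With the semigroup property, we obtain for all $t>0$, $j=0,1$ and $1\le p\le q\le\infty$:
\begin{gather}
\|e^{t\Delta}f\|_\infty\le\|f\|_\infty,\qquad\|e^{t\Delta}f\|_\Wi\le C\|f\|_\Wi,\label{H1}\\
\|\nabla^je^{t\Delta}f\|_q\le C\big(1+t^{-\frac j2-\frac N2(\frac1p-\frac1q)}\big)\|f\|_p,\label{H2}\\
\|\nabla^je^{t\Delta}\nabla\cdot\Phi\|_\infty\le C\big(1+t^{-\frac{1+j}2}\big)\|\Phi\|_\infty,\label{H3}\\
\|\Delta e^{t\Delta}f\|_\infty\le C(1+t^{-1/2})\|\nabla f\|_\infty,\qquad\|\Delta e^{t\Delta}f\|_\infty\le C(1+t^{-1})\|f\|_\infty.\label{H4}
\end{gather}
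For the second bound in \eqref{H1} with $t\le1$, write $\nabla e^{t\Delta}f(x)=\intO\nabla_xp_t(x,y)(f(y)-f(x))dy$. For \eqref{H4}, use $\Delta e^{t\Delta}f=e^{t\Delta}\nabla\cdot\nabla f$.

We also use the singular Gr\"onwall inequality \cite[Section 7.1]{Hen}. If $y\ge0$ is integrable on $(0,T)$ and $\alpha\in\{0,\frac12\}$, then
\begin{equation}\label{Gr}
y(t)\le at^{-\alpha}+b\int_0^t(t-r)^{-1/2}y(r)\,dr\ \text{ on }(0,T)\qquad\text{implies}\qquad y(t)\le C_{b,T}\,a\,t^{-\alpha}.
\end{equation}
Finally, for $\tau>0$ and $1<p<\infty$, the weak Neumann realisation
\begin{equation}\label{iso}
A_\tau:W^{1,p}(\Omega)\to W^{1,p/(p-1)}(\Omega)^*\quad\text{is an isomorphism},
\end{equation}
see \cite{Ama}.

\subsection*{A singular integral with trace-free coefficients}

The following cancellation for even kernels is of the kind used for vortex patches in \cite{BC}.

\begin{lemma}\label{L:CZ}
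Let $N=4$, let $S$ be a constant symmetric trace-free matrix, and let $a\ne b$ lie within distance $1$ of $\Omega$. Then
\[
\Big|\intO\frac{S(z-a)\cdot(z-b)}{|z-a|^4|z-b|^2}\,dz\Big|\le C_\Omega|S|.
\]
\end{lemma}

\begin{proof}
Let $|S|=1$ and $\delta=|a-b|$. By scaling, the contribution of $B_{2\delta}(a)$ is bounded. Outside this ball,
\[
\Big|\frac{z-b}{|z-b|^2}-\frac{z-a}{|z-a|^2}\Big|=\frac{\delta}{|z-a||z-b|}\le\frac{2\delta}{|z-a|^2},
\]
so replacing $b$ by $a$ causes a bounded error. With $R_0=2+\operatorname{diam}\Omega$, it remains to bound $\int_0^{R_0}|J(r)|\,dr/r$, where
\[
J(r)=\int_{\{e\in\mathbb S^3:\ a+re\in\Omega\}}Se\cdot e\,de.
\]
The integral of $Se\cdot e$ over the sphere, or over any hemisphere, is zero. Hence $J(r)=0$ for $r<d:=\operatorname{dist}(a,\Gamma)$.

Let $r\ge d$, and let $\bar a$ be a nearest boundary point. By the uniform interior and exterior ball conditions, if $|(z-\bar a)\cdot\nu(\bar a)|>C|z-\bar a|^2$, then $z\in\Omega$ exactly when $(z-\bar a)\cdot\nu(\bar a)<0$. For $z=a+re$ we have $|z-\bar a|\le2r$ and $(z-\bar a)\cdot\nu(\bar a)=re\cdot\nu(\bar a)\pm d$. So the domain of integration in $J(r)$ differs from a hemisphere only within the band $|e\cdot\nu(\bar a)|\le d/r+Cr$. Thus $|J(r)|\le C(d/r+r)$, and $\int_d^{R_0}(d/r+r)\,dr/r\le1+R_0$.
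\end{proof}

\end{document}
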